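# Exact quantum limits for static optical estimation of Earth's post-Newtonian parameters, and a free-fall scheme beyond them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest uncertainty with which a static network of lossy light paths around the Earth can estimate the post-Newtonian parameters $\gamma$ and $\beta$ when the station positions are unknown. The minimum is taken over all geometries, quantum states and adaptive measurements, and wheel-shaped networks attain it asymptotically. We then construct a scheme with two rings of freely falling satellites that needs no external value of Earth's mass. When both parameters are unknown, it surpasses the static quantum limit by a factor of about $2$ in $\gamma$ and $10^9$ in $\beta$. In a spherical model of the Earth, with diffraction loss and $10^{24}$ emitted photons, its photon-noise uncertainties are $\delta\gamma\simeq2\times10^{-14}$ and $\delta\beta\simeq5\times10^{-14}$.

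## 1 Introduction

In weak fields, metric theories of gravity differ through a few post-Newtonian (PN) parameters. The parameter $\gamma$ measures the spatial curvature produced by a mass, and $\beta$ measures the nonlinearity of its field. Both equal one in General Relativity, and solar-system observations constrain them at the level of $10^{-5}$ to $10^{-4}$ [1, 2].

Rivera-Tapia *et al.* [3] proposed to estimate both parameters in Earth's field with a Hong-Ou-Mandel (HOM) array. For two-mode squeezed light they quote $\delta\gamma\sim10^{-10}$ and $\delta\beta\sim10^{-11}$. These values assume lossless arms, known coordinates of the mirrors, a known potential, and a prescribed error in the coincidence probability.

Several other works bear on this problem. Brodutch *et al.* [4] showed that the leading phase shift in such an array is independent of $\gamma$. Bruschi *et al.* [5] and Downes *et al.* [6] derived quantum Cramér-Rao bounds on spacetime parameters for given probes. Synge [7] proposed to detect curvature through redundant distance measurements. The BEACON concept of Turyshev *et al.* [8], which is the closest to our networks, applies this idea to four Earth satellites and aims at $\delta\gamma\sim10^{-9}$. Kawamura and Chen [9] introduced interferometers insensitive to mirror displacements, and Gefen *et al.* [10] obtained their quantum limits for a given layout. The sensitivity of orbits to $\beta$ is classical [1], and Damour and Esposito-Farèse [11] estimated that Earth satellites could test combinations of $\gamma$ and $\beta$ at $10^{-4}$.

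To our knowledge, the joint optimization over states and geometries has not been solved. We solve it here for static networks, with sharp constants. We use the channel bound for lossy phase estimation [12, 13], its saturation by squeezed light [14], Elfving's allocation rule [15], and the duality between stresses and virtual displacements from Michell's theory of optimal frames [16]. The solution shows that every static network is a poor probe of $\beta$. We therefore also give a freely falling scheme that determines $\beta$ almost as well as $\gamma$.

Section 2 derives the delays, and Sec. 3 bounds the information that light carries about them. The estimators are constructed in Sec. 4, and their uncertainties and the lower bounds are derived in Sec. 5. Section 6 compares the results with earlier work and states their limitations.

## 2 Temporal delays in an optical network

We use the metric of Ref. [3] for a spherical Earth,

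$$ds^2=A\,c^2dt^2-B\,d\mathbf x^2,\qquad A=1-2U+2\beta U^2,\qquad B=1+2\gamma U, \tag{1}$$

where $U=m/r$ and $m=GM_\oplus/c^2=4.435$ mm. Light cannot enter the ball $r<R$. All uncertainties are given to leading order in $U<10^{-9}$.

### 2.1 Stations at rest

A *static network* is a finite set of stations at rest, joined by free light paths called links. The positions of the stations are unknown parameters.

By Fermat's principle, link $\ell$ has the delay $cT_\ell=\int_\ell\sqrt{B/A}\,dl$. Let $\theta$ parametrize a curve in the $(\gamma,\beta)$ plane, and write $h=\partial_\theta\sqrt{B/A}$. The two basic cases are

$$h_\gamma=m/r,\qquad h_\beta=-m^2/r^2. \tag{2}$$

As $\theta$ varies, let the station at $\mathbf x$ be displaced at the rate $-\boldsymbol\xi(\mathbf x)$. Since the delay is stationary under deformations of the ray, we may displace the whole ray in the same way. For a link from station $i$ to station $j$, with length $L_\ell$ and unit tangent $\hat{\mathbf t}$, this gives

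$$c\,\partial_\theta T_\ell=\int_\ell\left[h-\hat{\mathbf t}\cdot(\hat{\mathbf t}\cdot\nabla)\boldsymbol\xi\right]dl=s_\ell-\hat{\mathbf t}\cdot(\boldsymbol\xi_j-\boldsymbol\xi_i),\qquad s_\ell=\int_\ell h\,dl. \tag{3}$$

A combination $\sum_\ell w_\ell T_\ell$ is insensitive to all displacements precisely when the vectors $w_\ell\hat{\mathbf t}_\ell$, oriented into each station, add to zero there. Such weights are called a *self-stress*.

The HOM array of Ref. [3] is a quadrilateral. Two nonparallel links meet at each corner, so its only self-stress is zero. The linear map from displacements to the four delays is therefore onto, and some $\boldsymbol\xi$ makes Eq. (3) vanish on every link. With unknown positions, this array carries no information on $\gamma$ or $\beta$, whatever the input state. The $\gamma$ dependence found in Ref. [3] enters through the condition that two arms have equal *coordinate* lengths, in agreement with Ref. [4].

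### 2.2 Stations in free fall

A circular geodesic of angular velocity $\Omega$ obeys $c^2A'=\Omega^2(Br^2)'$. Hence

$$\Omega^2=\frac{mc^2}{r^3}\left[1-(2\beta+\gamma)U\right],\qquad \frac{d\tau}{dt}=\sqrt{A-Br^2\Omega^2/c^2}=1-\tfrac32U .$$

The period $\Theta$ read by an onboard clock satisfies

$$(c\Theta)^2=\frac{4\pi^2r^3}{m}\left[1+(2\beta+\gamma-3)U+O(U^2)\right]. \tag{4}$$

Two points of the orbit separated by an angle $\psi$ are joined by the optical path

$$\mathcal L(\psi)=2r\sin(\psi/2)+2(1+\gamma)m\operatorname{artanh}\sin(\psi/2).$$

For two satellites separated by $2\alpha$, the forward and backward delays solve $cT_\pm=\mathcal L(2\alpha\pm\Omega T_\pm)$. Terms odd in $\Omega$ cancel in their mean. Expanding to second order and using $r^2\Omega^2/c^2\simeq U$, we find

$$\tfrac c2(T_++T_-)=\mathcal L(2\alpha)+2rU\sin\alpha\left(\cos^2\alpha-\tfrac12\sin^2\alpha\right).$$

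We convert to proper time and divide by $2y$, where $y=\sin\alpha$. The result is a directly measurable *apparent radius*,

$$\varrho(y)=r+m\left[(1+\gamma)f(y)-\tfrac12-\tfrac32y^2\right]+O(m^2/r),\qquad f(y)=\frac{\operatorname{artanh}y}{y}. \tag{5}$$

## 3 Information on the delays carried by light

We model each link as a delay followed by an independent pure-loss channel of known transmissivity $\eta_\ell$, and we put $q_\ell=\sqrt{(1-\eta_\ell)/\eta_\ell}$. The resource is the mean number $N$ of photons injected into links. A photon is counted again each time it is reinjected, and its wave number is at most $k$.

Our main loss model is diffraction. If every terminal emits and accepts a collimated Gaussian mode of waist $w_0$, the mode overlap gives

$$\eta_\ell=\frac1{1+L_\ell^2/L_0^2},\qquad q_\ell=\frac{L_\ell}{L_0},\qquad L_0=kw_0^2. \tag{6}$$

The hardware then enters the uncertainties through the single number

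$$\zeta=\frac{1}{(kw_0)^2\sqrt N}. \tag{7}$$

### 3.1 Arbitrary states

In a static network we allow any operations that do not depend on the unknown parameters. These include entangled sources, memories, feedback and joint measurements. Thus the links are the only sensors. Rods, gravimeters and redshift comparisons of material clocks are outside this model. Uncertainties are standard deviations of estimators that are locally unbiased with respect to all unknowns.

We follow the method of Refs. [12, 13]. One passage of a spectral component $k'\le k$ through a link, with $\varphi=k'cT_\ell$, is described by the isometry

$$V|n\rangle=\sum_{j=0}^n\sqrt{\binom nj\eta^{n-j}(1-\eta)^j}\;e^{i\varphi[n-j/(1-\eta)]}\,|n-j\rangle|j\rangle_{\rm env}.$$

This phase differs from the physical one, $e^{i\varphi(n-j)}$, by a unitary on the environment, so the channel is unchanged. Under the binomial distribution, $n-j/(1-\eta)$ has mean zero and variance $n/q^2$. Denoting $\partial_\theta$ by a dot, we obtain

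$$V^\dagger\dot V=0,\qquad \dot V^\dagger\dot V=\dot\varphi^2\,\hat n/q^2. \tag{8}$$

Any protocol can be purified into a sequence of such passages, separated by $\theta$-independent isometries. The derivative of its final state $|\Psi\rangle$ is a sum with one term per passage. The inner product of two different terms contains $V^\dagger\dot V$ or its adjoint at the later passage, and so vanishes. The quantum Fisher information therefore obeys

$$F\le4\|\dot\Psi\|^2\le4Nk^2\max_\ell\left(c\dot T_\ell/q_\ell\right)^2 .$$

Here we used that $k'/q_\ell$ increases with $k'$, both for Eq. (6) and for constant $\eta$. The quantum Cramér-Rao bound [17] now gives, for **every** choice of $\boldsymbol\xi$ in Eq. (3),

$$\delta\theta\ \ge\ \left[2k\sqrt N\,\max_\ell\frac{|c\,\partial_\theta T_\ell|}{q_\ell}\right]^{-1}. \tag{9}$$

### 3.2 Coherent and squeezed states

Send through a link a narrow-band state of coherent amplitude $\alpha_0$ and phase squeezing $\chi$. It contains $\alpha_0^2+\sinh^2\chi$ photons. Near the working point, the received phase quadrature has mean $2\sqrt\eta\,\alpha_0kc\,\Delta T$ and variance $1-\eta+\eta e^{-2\chi}$ [14].

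We divide the $N_\ell$ photons of a link equally between its two directions and average the two homodyne readings. This cancels the offset between the two local oscillators. Taking $\sinh^2\chi=\sqrt{N_\ell}$ and $N_\ell$ large, we get

$$\delta(cT_\ell)\simeq\frac{q_\ell}{2k\sqrt{N_\ell}}. \tag{10}$$

For coherent light, $\chi=0$, the error is larger by $(1-\eta_\ell)^{-1/2}$.

## 4 Estimation of $\gamma$ and $\beta$

### 4.1 Parameter estimation employing a static wheel

Suppose that $m$ is known, and let $\Delta T_\ell$ be the measured deviations from the nominal delays. A self-stress gives the estimator

$$\hat\theta=\frac{\sum_\ell w_\ell\,c\Delta T_\ell}{\sum_\ell w_\ell s_\ell}$$

of the deviation of $\theta$. With the allocation $N_\ell\propto|w_\ell|q_\ell$ [15], Eq. (10) yields

$$\delta\theta\simeq\frac{\sum_\ell|w_\ell|q_\ell}{2k\sqrt N\,|\sum_\ell w_\ell s_\ell|}. \tag{11}$$

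For diffraction loss this is $\zeta/(2|Y|)$, where we call $Y=\sum w_\ell s_\ell/\sum|w_\ell|L_\ell$ the *response*.

A *wheel* consists of two aligned, coplanar regular $p$-gons centered on the Earth, with radii $r_1<r_2$, joined by $p$ radial spokes. It clears the Earth if $r_1\cos(\pi/p)\ge R$. We give weight $+1$ to the inner sides, $-1$ to the outer sides and $2\sin(\pi/p)$ to the spokes.

The two sides entering a vertex have tangents that add to $2\sin(\pi/p)\hat{\mathbf r}$, so these weights form a self-stress. They also satisfy $\sum|w_\ell|L_\ell=4pr_2\sin(\pi/p)$. In the full metric, symmetry leaves two radial balance conditions on three weights. An exact self-stress therefore exists within $O(U)$ of this one.

As $p\to\infty$, the sum $\sum w_\ell s_\ell$ tends to $2\pi\left[r_1h(r_1)-r_2h(r_2)+\int_{r_1}^{r_2}h\,dr\right]$. Integrating by parts,

$$Y\to\frac{G(r_2)-G(r_1)}{2r_2},\qquad G'(r)=-r\,h'(r). \tag{12}$$

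Equation (2) gives $G_\gamma=m\ln(r/R)$ and $G_\beta=2m^2/r$. For $h_\gamma$ the contributions of the two polygons cancel, and Eq. (12) holds for every $p$.

### 4.2 Parameter estimation employing two freely falling rings

Ring 1 is a regular pentagon of satellites on a circular orbit of radius $r_1=R/\cos72^\circ=3.236R$, so that its diagonals graze the excluded ball. Ring 2 is a regular pentagon in a perpendicular plane. Its period is eight times longer, so $r_2\simeq4r_1$. The satellites carry ideal clocks. The unknowns are $m$, $\gamma$, $\beta$, the clock offsets and small deviations in the initial conditions of all ten orbits.

Put $u=\sin72^\circ$ and $v=\sin36^\circ$. The five diagonals of ring 1, its five sides, and the five sides of ring 2 give $\varrho_1(u)$, $\varrho_1(v)$ and $\varrho_2(v)$, respectively. Each family is read at two times half an orbit apart, and all its readings are averaged.

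The periods come from links between the rings. With orbital phases measured from the line of nodes, the distance $d$ between satellites of different rings obeys

$$d^2=r_1^2+r_2^2-2r_1r_2\cos\phi_1\cos\phi_2.$$

When a satellite reaches phase $90^\circ$, its distance to every member of the other ring is $\sqrt{17}\,r_1$, and these links clear the Earth. One of those five partners always lies within $18^\circ$ of the line of nodes. The link to that partner is insensitive to the partner's phase, while for the satellite's own phase

$$\frac1d\left|\frac{\partial d}{\partial\phi}\right|\ge\frac4{17}\cos18^\circ. \tag{13}$$

Each satellite of ring $i$ makes this two-way measurement twice, separated by $J_i$ nominal periods on its own clock, with $J_1=8J_2$. The nominal configuration repeats, so the radii and all relativistic corrections cancel in the difference. What remains is the phase slip $-2\pi J_i\,\Delta\Theta/\Theta$. Averaging over each ring gives $\Theta_1$ and $\Theta_2$. Appendix B shows that these averages remove the unknown initial conditions, except for the two mean radii.

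Equations (4) and (5) give the measured *Kepler mass* of each ring,

$$M_i\equiv\frac{4\pi^2\varrho_i(v)^3}{(c\Theta_i)^2}=m\left(1+K\frac m{r_i}\right),\qquad K=3(1+\gamma)f(v)+\tfrac32-\tfrac92v^2-\gamma-2\beta. \tag{14}$$

Solving Eqs. (5) and (14), we obtain

$$\gamma=\frac{[\varrho_1(u)-\varrho_1(v)]/M_1+\tfrac32(u^2-v^2)}{f(u)-f(v)}-1, \tag{15}$$

$$\beta=\frac12\left[3(1+\gamma)f(v)+\tfrac32-\tfrac92v^2-\gamma-\frac{M_1-M_2}{M_1^2\,[1/\varrho_1(v)-1/\varrho_2(v)]}\right]. \tag{16}$$

Only measured proper times enter these expressions. They have deterministic $O(U)$ corrections, fixed by Eq. (1). A data analysis must include those corrections, but they do not change the leading-order uncertainties.

## 5 Uncertainties of $\gamma$ and $\beta$

### 5.1 Quantum limit of static networks

We now show that no static network does better than the best wheel. Define

$$D=\sup_{R\le r_1<r_2}\frac{|G(r_2)-G(r_1)|}{2r_2}. \tag{17}$$

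We seek a displacement that hides the signal on all possible links at once, up to $D$ per unit length. Using McShane's construction [18], let

$$z(r)=\inf_{r'\ge R}\left[-G(r')+Dr'+D|r-r'|\right].$$

Choosing $r'=r$ shows that $z+G\le Dr$. By Eq. (17),

$$G(r')-G(r)\le2D\max(r,r')=D\left(r+r'+|r-r'|\right),$$

which shows that $z+G\ge-Dr$. As a finite infimum of $D$-Lipschitz functions, $z$ satisfies $|z'|\le D$ almost everywhere.

Take $\boldsymbol\xi=a(r)\hat{\mathbf r}$ with $a=rh+G+z$. Since $G'=-rh'$,

$$|a'-h|=|z'|\le D,\qquad |a/r-h|=|G+z|/r\le D.$$

At a point where a ray makes an angle $\vartheta$ with the radial direction, the integrand of Eq. (3) is

$$(h-a')\cos^2\vartheta+(h-a/r)\sin^2\vartheta .$$

Its modulus is at most $D$. Hence $|c\,\partial_\theta T_\ell|\le DL_\ell$ for every link outside the Earth. Equations (6) and (9) then give

$$\delta\theta\ge\frac{\zeta}{2D}. \tag{18}$$

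By Eqs. (11) and (12), wheels approach this value arbitrarily closely for large $p$ and $N$.

For $\gamma$ alone, Eq. (17) maximizes $m\ln(r_2/r_1)/(2r_2)$. The maximum lies at $r_1=R$, $r_2=eR$, and $D=m/(2eR)$. For $\beta$ alone, it maximizes $m^2(1/r_1-1/r_2)/r_2$. The maximum lies at $r_1=R$, $r_2=2R$, and $D=m^2/(4R^2)$.

If both parameters are unknown, we choose $d\beta/d\theta=-1$ and $d\gamma/d\theta=-tm/R$, with $0<t<2$. Up to a constant, $G=(m^2/R)\,g(x)$, where

$$x=r/R,\qquad g(x)=2(1-1/x)-t\ln x .$$

The function $g$ rises from $g(1)=0$ until $x=2/t$, and then falls. Therefore $D=(m/R)^2\max(P,Q)$, with

$$P(t)=\max_{x\ge1}\frac{g(x)}{2x},\qquad Q(t)=\max_{x\ge2/t}\frac{g(2/t)-g(x)}{2x}=\frac{t^2}4\max_{y\ge1}\frac{\ln y+1/y-1}{y}.$$

As $t$ runs from $0$ to $2$, $P$ decreases continuously from $1/4$ to $0$ and $Q$ increases from $0$. They cross once, at a point $t_*$ where $P=Q=P_*$.

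The maximizer of $Q$ solves $\ln y=2-2/y$, so $y=4.9216$ and $Q=0.040475\,t^2$. The maximizer of $P$ satisfies $t=(4/x-2)/(1-\ln x)$ and $P=1/x^2-t/(2x)$. The crossing occurs at $x=1.449$, where

$$t_*=1.209,\qquad P_*=0.05915 .$$

Equation (18) gives $\delta\beta\ge(R/m)^2\zeta/(2P_*)$ and $\delta\gamma\ge t_*(R/m)\zeta/(2P_*)$.

To attain these bounds, take the two maximizing wheels, with radii $(R,\,1.449R)$ and $(1.654R,\,8.14R)$. Write the responses of a wheel to $m/r$ and $m^2/r^2$ as $(m/R)\mu$ and $(m/R)^2\nu$. Both $\mu$ and $\nu$ are positive. Moreover, $\nu-t_*\mu$ equals $+P_*$ for the first wheel and $-P_*$ for the second.

Normalize each self-stress to $\sum|w_\ell|L_\ell=1$, and combine the two with coefficients $\kappa$ and $-(1-\kappa)$. For every $\kappa\in[0,1]$, the combination is normalized and has $\nu-t_*\mu=P_*$. One value of $\kappa$ makes $\mu=0$. It cancels $\gamma$ and leaves $\nu=P_*$. Another makes $\nu=0$. It cancels $\beta$ and leaves $|\mu|=P_*/t_*$. We have proved the following.

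**Result 1.** *Consider any static network with the loss (6), and any protocol of Sec. 3.1. If the other PN parameter is known, then*

$$\delta\gamma\ge e\,\frac Rm\,\zeta,\qquad \delta\beta\ge2\left(\frac Rm\right)^2\zeta. \tag{19}$$

*If both are unknown, then*

$$\delta\gamma\ge\frac{t_*}{2P_*}\frac Rm\,\zeta\simeq10.2\,\frac Rm\,\zeta,\qquad \delta\beta\ge\frac1{2P_*}\left(\frac Rm\right)^2\zeta\simeq8.45\left(\frac Rm\right)^2\zeta. \tag{20}$$

*For known $m$, each of the four constants is the best possible.*

For numerical values we take $R=6600$ km, which clears the dense atmosphere, a wavelength of $1\,\mu$m and $w_0=0.1$ m. Then $R/m=1.49\times10^9$ and $L_0=63$ km.

A wheel with $p=32$ exceeds the bound on $\gamma$ in Eq. (19) by the factor $1/\cos(\pi/32)=1.005$. Its shortest link is $1300$ km long, so using coherent light costs only a further factor $1.001$. **For this task, no quantum state in any static geometry improves on a laser-fed wheel by as much as 1%.**

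The geometry matters more. The BEACON spacecraft lie on a circle of radius $\rho=80\,000$ km, at angles $0^\circ$, $\pm45^\circ$ and about $190^\circ$ [8]. Ptolemy's inequality is saturated for points on a circle, so its gradient gives their self-stress. Each link is weighted by the length of the opposite link, with opposite signs for sides and diagonals. Using $s_\ell=2m\operatorname{artanh}(L_\ell/2\rho)$, we find $|Y|=0.389\,m/\rho$. Treated as a static network with the same hardware, this geometry has $5.7$ times the optimal uncertainty, and so needs $33$ times as many photons.

### 5.2 Links of fixed transmissivity

With large apertures, the loss need not grow with distance. Suppose that $\eta_\ell\le\eta<1$ and that all stations lie in $r\le\rho$. Put $u_r=\sqrt{1-R^2/r^2}$ and

$$E(\rho)=\max_{0<y_2<y_1\le u_\rho}\frac{y_2\operatorname{artanh}y_1-y_1\operatorname{artanh}y_2}{y_1+y_2}. \tag{21}$$

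On a regular polygon of radius $\rho$, select two families of equal chords, with lengths $2\rho y_1$ and $2\rho y_2$. Give them the weights $y_2$ and $-y_1$. The tangents of family $i$ add to $2y_i\hat{\mathbf r}$ at each vertex, so this is a self-stress. For it, $\sum w_\ell s_\ell/\sum|w_\ell|$ is $2m$ times the fraction in Eq. (21).

Conversely, Appendix A constructs a displacement for which $|c\,\partial_\gamma T_\ell|\le2mE$ on every admissible link, provided $\rho\ge4R$. Equations (9) and (11) give the following.

**Result 2.** *For $\rho\ge4R$, every such network and every protocol of Sec. 3.1 obey*

$$\delta\gamma\ge\frac1{4kmE(\rho)}\sqrt{\frac{1-\eta}{\eta N}}. \tag{22}$$

*For known $m$ and $\beta$, a single ring with two families of chords of transmissivity $\eta$, fed with squeezed light, attains the bound asymptotically.*

In this regime squeezing reduces the uncertainty by $\sqrt{1-\eta}$ relative to coherent light on the same ring.

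### 5.3 Errors employing the falling rings

We use coherent light and the loss (6). All links have $\eta<10^{-5}$, so Eq. (10) applies without squeezing. A link that uses $N_\ell$ photons has the fractional error $(\zeta/2)\sqrt{N/N_\ell}$.

Let $\epsilon_1,\dots,\epsilon_5$ be the independent fractional errors of $\varrho_1(u)$, $\varrho_1(v)$, $\varrho_2(v)$, $\Theta_1$ and $\Theta_2$. We have $f(u)=1.9376$ and $f(v)=1.1471$. With $U_1=m/r_1$, we also have $m/r_1-m/r_2=3U_1/4$. Differentiating Eqs. (15) and (16) gives

$$U_1\Delta\gamma=\frac{\epsilon_1-\epsilon_2}{f(u)-f(v)}=1.265\,(\epsilon_1-\epsilon_2),$$

$$\begin{aligned}U_1\Delta\beta&=\tfrac12[3f(v)-1]\,U_1\Delta\gamma-2(\epsilon_2-\epsilon_3)+\tfrac43(\epsilon_4-\epsilon_5)\\&=1.544\,\epsilon_1-3.544\,\epsilon_2+2\epsilon_3+\tfrac43(\epsilon_4-\epsilon_5).\end{aligned}$$

We assign $0.3N$ photons to each of the three chord families. Each of $\epsilon_1,\epsilon_2,\epsilon_3$ then has standard deviation $\zeta/(2\sqrt{0.3})=0.913\,\zeta$.

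Each of the twenty measurements between the rings receives $N/200$ photons. We use Eq. (13), take the difference of two readings and average over five satellites. This gives

$$\frac{\delta\Theta_i}{\Theta_i}\le\frac1{2\pi J_i}\sqrt{\frac25}\;\frac{17}{4\cos18^\circ}\;\frac{\sqrt{200}}2\,\zeta<\frac{3.2\,\zeta}{J_i}.$$

For $J_2=10$, which takes about 29 days, addition in quadrature yields $U_1\delta\gamma=1.633\,\zeta$ and $U_1\delta\beta<4.0\,\zeta$. Substituting $U_1=m/(3.236R)$, we reach our last result.

**Result 3.** *With coherent light and the loss (6), and with $m$ and the orbital initial conditions unknown, the two rings simultaneously achieve*

$$\delta\gamma\le5.3\,\frac Rm\,\zeta,\qquad \delta\beta\le13\,\frac Rm\,\zeta. \tag{23}$$

Both values lie below the static limits (20), and the value for $\beta$ is lower by a full power of $R/m$. There is no conflict with Result 1. Its proof hides the signal by moving the stations, but a freely falling station cannot change its orbital radius without changing its period.

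## 6 Summary and conclusions

We have found the quantum limits of static optical networks for $\gamma$ and $\beta$, the geometries that attain them, and a freely falling scheme that goes beyond them.

To compare with Ref. [3], note that estimating a coincidence probability $S$ to within $\delta S$ takes $S(1-S)/\delta S^2$ trials. The largest array and the bandwidth used there give $S\sim10^{-2}$. The assumed $\delta S=10^{-13}$ thus corresponds to about $10^{24}$ trials. Table 1 therefore uses $N=10^{24}$, which is $0.2$ MJ of light.

| Method | Assumed known | $\delta\gamma$ | $\delta\beta$ |
|---|---|---|---|
| Squeezed HOM array, lossless, as quoted in [3] | $m$, coordinates | $\sim10^{-10}$ | $\sim10^{-11}$ |
| Same array, unknown positions (Sec. 2.1) | $m$ | no information | no information |
| BEACON geometry [8], treated as static | $m$, $\beta$ | $5.9\times10^{-14}$ | not estimated |
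| Static quantum limit, Eq. (19) | $m$, other parameter | $1.0\times10^{-14}$ | $1.1\times10^{-5}$ |
| Static quantum limit, Eq. (20) | $m$ | $3.9\times10^{-14}$ | $4.7\times10^{-5}$ |
| **Falling rings, Eq. (23)** | **none of these** | $\mathbf{2.0\times10^{-14}}$ | $\mathbf{4.9\times10^{-14}}$ |

*Table 1. Photon-noise uncertainties for the hardware of Sec. 5.1. The last four rows include diffraction loss.*

The rings improve on the quoted HOM values by more than three orders of magnitude in $\gamma$ and two in $\beta$. Reference [3] also quotes $\delta\gamma\sim10^{-16}$ for $\delta S=10^{-18}$, or about $10^{34}$ trials. Equation (23) reaches that value with $4\times10^{28}$ photons. By Eq. (19), a static network with our hardware would need more than $10^{36}$ photons to reach $\delta\beta=10^{-11}$.

These are statistical uncertainties in the idealized metric (1), not forecasts of mission accuracy. In particular, they should not be compared with BEACON's $10^{-9}$, which includes instrumental errors. Our estimators are local, so the configuration and the optical fringes must first be acquired. We have neglected Earth's multipoles and rotation, tides, nongravitational forces, radiation pressure and clock noise. The tabulated value of $\delta\beta$ for the rings would require clocks, force models and drag compensation far beyond present ones.

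As in Ref. [3], the higher-order coefficients of the metric are held fixed. Changing them by order one would shift the ring estimates by $O(U)$, and a static estimate of $\beta$ by order one. Finally, we do not claim that the two pentagons are optimal among freely falling networks. That optimization remains open.

## Appendix A: Lower bound for fixed transmissivity

Let $E=E(\rho)$, $\Lambda(y)=(\operatorname{artanh}y-E)/y$ and $a_*=\Lambda(u_\rho)$. The function $\Lambda$ is increasing. Equation (21) is equivalent to $\Lambda(y_1)y_2-\operatorname{artanh}y_2\le E$, with equality for the maximizing pair. The equality implies $a_*>1$. The inequality at $y_1=u_\rho$ gives

$$a_*y-\operatorname{artanh}y\le E\qquad(0\le y\le u_\rho). \tag{A1}$$

For $\rho\ge4R$, the pair $y_1=\sqrt{15}/4$, $y_2=2/3$ shows that $E>0.36>1-\ln2$.

Choose $\boldsymbol\xi=m\bar a(r)\hat{\mathbf r}$, with $\bar a(r)=\max\{1,\Lambda(u_r)\}$. This function rises from $\bar a(R)=1$ to $\bar a(\rho)=a_*$. On a line of impact parameter $b>0$, put $y=\hat{\mathbf t}\cdot\hat{\mathbf r}=\pm\sqrt{1-b^2/r^2}$. Since $dl/r=d\operatorname{artanh}y$, Eq. (3) becomes

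$$c\,\partial_\gamma T_\ell=m\,\Delta W,\qquad W=\operatorname{artanh}y-\bar a(r)\,y,$$

where $\Delta W$ is the difference between the endpoints. We must show that $|\Delta W|\le2E$.

*Lines with $b\ge R$.* Here $|y|\le u_r$, and $W$ is odd in $y$. For $y>0$, the inequality $\bar a\ge\Lambda(y)$ gives $W\le E$. The inequality $\bar a\le a_*$ and Eq. (A1) give $W\ge-E$. Hence $|\Delta W|\le2E$.

*Lines with $b<R$.* The link cannot contain the point of closest approach, so we may orient it outward, with $u_r\le y\le1$. Using $dy/dr=(1-y^2)/(ry)$, we find

$$r\frac{dW}{dr}=(1-r\bar a')\,y-(\bar a-1)\left(\frac1y-y\right). \tag{A2}$$

This expression also covers radial links, for which $y=1$.

We claim that $r\bar a'\le1$. This is clear where $\bar a=1$. Where $\bar a=\Lambda(u_r)$, we have $W=E$ along the line $b=R$. Equation (A2) vanishes on that line, which forces $1-r\bar a'\ge0$.

It follows that the right side of Eq. (A2) is nondecreasing in $y$. For fixed endpoint radii, $\Delta W$ therefore lies between its values for $b=R$ and $b=0$. The first is at least $-2E$. The second is at most

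$$\int_R^\rho(1-r\bar a')\frac{dr}r=\ln\frac\rho R+1-a_*=E+1-\ln(1+u_\rho)-a_*(1-u_\rho),$$

where we used $\ln(\rho/R)=\operatorname{artanh}u_\rho-\ln(1+u_\rho)$. Since $\ln[2/(1+u_\rho)]\le1-u_\rho$ and $a_*>1$, this is at most $E+1-\ln2<2E$. The bound follows.

## Appendix B: Unknown orbital initial conditions

A first-order perturbation of a circular orbit has four parts [19]:

- a change $x_j$ to a neighboring circular orbit, with the corresponding drift in phase;
- a constant shift along the orbit;
- an epicycle, with radial part $X_j\cos(\Omega t+\psi_j)$;
- an oscillation normal to the plane.

To leading order in $U$, both oscillations have the orbital period.

At each vertex, the tangents of a chord family add to $2y\hat{\mathbf r}$. Tangential and normal displacements therefore drop out of the family average, and $\varrho(y)$ changes by the mean radial displacement of the five satellites. Averaging two readings half an orbit apart removes the epicycles. Only $\bar x=\frac15\sum_jx_j$ remains.

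In the period measurement, the two readings are separated by a whole number of periods of both rings. Constant and oscillating displacements cancel in their difference. Satellite $j$ thus measures $\Theta(r+x_j)$, whose average over the ring is $\Theta(r+\bar x)$ to first order.

All the data are therefore those of two regular rings with radii $r_i+\bar x_i$. Equations (15) and (16) hold for any radii, so the estimators are locally unbiased with respect to the initial conditions.
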